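\documentclass[11pt,twoside]{amsart}
\usepackage[all]{xy}
\usepackage{palatino}
\usepackage{amsmath, amssymb, amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\BP}{\mathsf{BP}}
\newcommand{\BPGL}{\mathsf{BPGL}}
\newcommand{\MGL}{\mathsf{MGL}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\holim}{\operatorname{holim}}
\newcommand{\comp}{^{\wedge}_{2}}
\newcommand{\hpi}{\widehat{\pi}}

\begin{document}

\title[Motivic invariants of $p$-adic fields via negative stems]{Motivic invariants of $p$-adic fields\\ via negative stems}
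\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ormsby proved that over a $p$-adic field, $p>2$, the coefficients of the 2-complete algebraic Johnson-Wilson spectrum $\BPGL\langle n\rangle$ are polynomial on $v_1,\ldots,v_n$ over 2-complete motivic cohomology. We give a short proof, including the ring structure, that uses neither the Adams spectral sequence nor the slice filtration. The point is that motivic cohomology is already visible as a subring of 2-complete algebraic cobordism: it consists of the scalars and the classes of negative topological degree. The theorem then follows from the five lemma.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\label{sec:intro}
Let $F$ be a finite extension of $\QQ_p$, $p>2$, and let $\Gamma=\pi_\star H\ZZ\comp$ be its 2-complete motivic cohomology ring. The main theorem of Ormsby's paper \cite[Theorem 5.8]{Orm} describes $\Gamma$ explicitly and states that
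\[
	\pi_\star\BPGL\langle n\rangle\comp\cong\Gamma[v_1,\ldots,v_n],\qquad 0\le n\le\infty.
\]
We reprove this as Theorem \ref{thm:main}.

Our approach is to construct the map before computing its target. One exact sequence shows that $\pi_\star\MGL\comp\to\Gamma$ is bijective in negative topological degrees. Apart from the scalars $\ZZ_2$, all of $\Gamma$ lies in those degrees. Since they are closed under addition, the inverse bijection gives a ring homomorphism $\Gamma\to\pi_\star\MGL\comp$. After adjoining the generators of the Lazard ring, it becomes an isomorphism by the five lemma.

We keep the grading of \cite{Orm}: $S^{m+k\alpha}=(S^1)^{\wedge m}\wedge\GG_m^{\wedge k}$, and $\star$ ranges over all degrees $m+k\alpha$. We call the topological degree $m+k$ the \emph{stem} of $m+k\alpha$. We put $X\comp=\holim_s X/2^s$ and abbreviate
\[
	\hpi_\star X=\pi_\star(X\comp).
\]
Completion preserves cofiber sequences, rings and modules, and it does not distinguish $X$ from $X_{(2)}$. We use the usual sign convention for oriented theories, under which $\hpi_\star\MGL$ and $\Gamma$ are graded commutative with respect to the stem.

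In \S\ref{sec:arith} we compute the ring $\Gamma$, and in \S\ref{sec:mod} we recall how quotients of $\MGL$ are formed. The argument sketched above occupies \S\ref{sec:neg} and \S\ref{sec:main}. The remainder of this introduction states the motivic results we assume and compares our proof with earlier ones.

\subsection*{Algebraic cobordism and motivic cohomology over a field}
Let the base be a field $K$ of characteristic 0. Let $L$ be the Lazard ring, graded so that it has one polynomial generator in $L_i$ for each $i\ge1$. The formal group law of $\MGL$ gives a ring map $L\to\pi_\star\MGL$ taking $L_i$ to degree $i(1+\alpha)$, which has stem $2i$. We use three standard theorems.

\begin{thm}[{Morel \cite{Mor}; see \cite[Theorem 2.3, Corollary 3.9]{Hoy}}]\label{thm:conn}
If $m<0$, then $\pi_{m+k\alpha}\MGL=0$.
\qed
\end{thm}

\begin{thm}[{Hopkins-Morel, Hoyois \cite[Theorem 7.12]{Hoy}}]\label{thm:HM}
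There are polynomial generators $a_i\in L_i$ such that the canonical map of ring spectra $\vartheta:\MGL\to H\ZZ$ factors through an equivalence $\MGL/(a_1,a_2,\ldots)\simeq H\ZZ$.
\qed
\end{thm}

\begin{thm}[{Voevodsky \cite[\S\S6--7]{Voe2}, \cite[Theorem 6.17]{Voel}}]\label{thm:BL}
There are ring isomorphisms, compatible as $s$ varies,
\[
	\pi_\star H\ZZ/2^s\cong\bigoplus_{0\le j\le i}H^j(K,\mu_{2^s}^{\otimes i}),
\]
where the Galois cohomology group $H^j(K,\mu_{2^s}^{\otimes i})$ is placed in degree $(i-j)-i\alpha$, and hence in stem $-j$.
\qed
\end{thm}

\subsection*{The Adams and slice proofs}
Ormsby computes the homology of $\BPGL\langle n\rangle$ over the dual motivic Steenrod algebra, then the corresponding $\Ext$-algebra, and then the differentials and extensions in the motivic Adams spectral sequence.

The simplest earlier proof we know is due to Ormsby and {\O}stv{\ae}r \cite[\S2]{OO}; see also \cite{Kyl}. They observe that the slice spectral sequence collapses for degree reasons over any field of cohomological dimension at most 2. The collapse takes only a few lines, but it rests on more than the three theorems above. One needs the slice filtration, Spitzweck's computation of the slices of $\MGL$ \cite{Spi} and its analogue for quotients (see \cite{LT}), and a convergence theorem \cite[Theorem 8.12]{Hoy}. The output is an associated graded object, so recovering the ring also takes the multiplicative structure of the spectral sequence and an argument about extensions. Our proof needs none of these. Like both earlier proofs, it takes the identification of $\BPGL\langle0\rangle$ from Theorem \ref{thm:HM}, and it does nothing to simplify that theorem.

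All three proofs exploit the same numerical fact, that $\Gamma$ vanishes below stem $-2$. Its role was recognized in the proofs of \cite[Theorem 5.5]{Orm} and \cite[Theorem 2.4]{OO}. Induction along the cofiber sequences for the polynomial generators is classical; it appears in \cite[Theorem 3.8]{Orm}, following Wilson \cite{Wil}. Lifting motivic cohomology classes to $\MGL$ is also a familiar way to make the slice spectral sequence collapse; see \cite[\S1.2]{BBX}. Our contribution is Corollary \ref{cor:section}, which lifts the whole ring at once and so makes a spectral sequence unnecessary. We do not revisit the Adams differentials through which \cite{Orm} reaches the theorem.

\section{Galois cohomology of $p$-adic fields}
\label{sec:arith}
From now on the base field is $F$. Let $\FF$ be its residue field, of odd order $q$. Choose a uniformizer $\varpi$ and a nonsquare $u\in\FF^\times$, and use the same letters for their Kummer classes. We need the classical description of the cohomology of a complete discretely valued field.

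\begin{lemma}[{\cite[Part I, 7.9 and 7.11]{GMS}}]\label{lem:residue}
Regard classes over $\FF$ as classes over $F$ by inflation. Then $(b,c)\mapsto b+\varpi c$ is an isomorphism
\[
	H^j(\FF,\mu_{2^s}^{\otimes i})\oplus H^{j-1}(\FF,\mu_{2^s}^{\otimes(i-1)})\longrightarrow H^j(F,\mu_{2^s}^{\otimes i})
\]
for all $i$, $j$ and $s$.
\qed
\end{lemma}

For $i\ge1$, let $w_i$ be the largest power of 2 dividing $q^i-1$. These are the numbers $w_i$ of \cite{Orm}: if $\nu_2$ is the 2-adic valuation, then $\nu_2(q^i-1)$ equals $\nu_2(q-1)$ for odd $i$ and $\nu_2(q^2-1)-1+\nu_2(i)$ for even $i$. The following computation is well known.

\begin{prop}\label{prop:Gamma}
Additively,
\[
	\Gamma=\ZZ_2\{1,\varpi\}\oplus\bigoplus_{i\ge0}\ZZ/w_{i+1}\{\gamma_i,\varpi\gamma_i\},
\]
where $|\varpi|=-\alpha$, $|\gamma_i|=i(1-\alpha)-\alpha$, and $\gamma_0=u$. The products are determined by
\[
	\gamma_i\gamma_j=0,\qquad \gamma_i\varpi=-\varpi\gamma_i,\qquad \varpi^2=\tfrac{w_1}{2}\,\varpi u.
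\]
In particular, $\Gamma_d=0$ unless $d=0$ or $d$ has stem $-1$ or $-2$.
\end{prop}
\begin{proof}
The absolute Galois group of $\FF$ is $\widehat{\ZZ}$, generated by Frobenius. So $H^*(\FF,\mu_{2^s}^{\otimes i})$ is the cohomology of the complex $\ZZ/2^s\xrightarrow{q^i-1}\ZZ/2^s$ in degrees 0 and 1. Inverse limits of finite groups are exact, and therefore
\[
	A:=\bigoplus_{0\le j\le i}\lim_s H^j(\FF,\mu_{2^s}^{\otimes i})=\ZZ_2\oplus\bigoplus_{i\ge1}\ZZ_2/(q^i-1).
\]
Here $\ZZ_2$ has $j=i=0$, and the other summands have $j=1$. Let $\gamma_{i-1}$ generate $\ZZ_2/(q^i-1)=\ZZ/w_i$. For $i=1$ this group is $\FF^\times\otimes\ZZ_2$, so we may take $\gamma_0=u$. The products $\gamma_i\gamma_j$ vanish because $\FF$ has no $H^2$ with finite coefficients.

The groups in Lemma \ref{lem:residue} are finite, so no $\lim^1$ term occurs and $\Gamma_d=\lim_s\pi_dH\ZZ/2^s$. The condition $j\le i$ is unchanged when both indices drop by one. Hence Theorem \ref{thm:BL} and Lemma \ref{lem:residue} give $\Gamma=A\oplus\varpi A$. The second relation is graded commutativity. For the third, the Steinberg relation gives $(\varpi)\cup(\varpi)=(\varpi)\cup(-1)$, and $(-1)$ is the element $\frac{w_1}{2}u$ of order 2 in $\FF^\times\otimes\ZZ_2$.
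\end{proof}

\section{Modules over algebraic cobordism}
\label{sec:mod}
Write $M=\MGL_{(2)}$, an $E_\infty$ ring spectrum. For an $M$-module $X$ and $y\in L_i\otimes\ZZ_{(2)}$, let $X/y=X\wedge_M M/y$ be the cofiber of $y:\Sigma^{i(1+\alpha)}X\to X$. Quotients by finite sequences are formed by iteration, and $X/(y_1,y_2,\ldots)$ is the homotopy colimit of the $X/(y_1,\ldots,y_s)$. The order of the $y_s$ does not matter, because $\wedge_M$ is symmetric and preserves homotopy colimits.

The image of Quillen's idempotent on $L_{(2)}$ is $\BP_*=\ZZ_{(2)}[v_1,v_2,\ldots]$. Choose polynomial generators $x_i\in L_i\otimes\ZZ_{(2)}$ of $L_{(2)}$ such that $x_{2^j-1}=v_j$ and the idempotent kills the remaining $x_i$. We use the usual $M$-module model of the algebraic Johnson-Wilson spectra (cf.~\cite[\S4]{LT} and Remark \ref{rmk:summand}).

\begin{defn}\label{defn:BPGLn}
Let $\BPGL=\BPGL\langle\infty\rangle=M/(x_i\mid i\ne 1,3,7,\ldots)$, and for $0\le n<\infty$ let $\BPGL\langle n\rangle=\BPGL/(v_{n+1},v_{n+2},\ldots)$.
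\end{defn}

Call a motivic spectrum $X$ \emph{$r$-connective} if $\pi_{m+k\alpha}X=0$ whenever $m<r$, and \emph{connective} if it is 0-connective. The $r$-connective spectra are closed under cofibers, extensions and sequential homotopy colimits. They are also closed under completion, by the exact sequence
\[
	0\to\Ext(\ZZ/2^\infty,\pi_dX)\to\hpi_dX\to\Hom(\ZZ/2^\infty,\pi_{d-1}X)\to0.
\]
Theorem \ref{thm:conn} shows that $M$ is connective.

\begin{lemma}\label{lem:range}
Let $X$ be a connective $M$-module and let $r\ge0$. Let $Y$ be the quotient of $X$ by a finite or infinite sequence of elements, each lying in some $L_i\otimes\ZZ_{(2)}$ with $i>r$. Then $Y$ is connective, and $\hpi_{m+k\alpha}X\to\hpi_{m+k\alpha}Y$ is bijective for $m\le r$.
\end{lemma}
\begin{proof}
Each finite quotient is connective, by induction. The map from one finite quotient to the next has as its fiber an $i(1+\alpha)$-fold suspension of its source, with $i>r$. This fiber is $(r+1)$-connective. By the closure properties above, the fiber of $X\to Y$ and its completion are $(r+1)$-connective. Both claims follow from the long exact sequence.
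\end{proof}

\section{Negative stems}
\label{sec:neg}
With the generators of Theorem \ref{thm:HM}, put $M_r=M/(a_{r+1},a_{r+2},\ldots)$ for $r\ge0$, and put $M_\infty=M$. These modules are connective. For $1\le r<\infty$ we have $M_r/a_r\simeq M_{r-1}$, compatibly with the maps from $M$, and hence exact sequences
\begin{equation}\label{eqn:les}
	\hpi_{d-|a_r|}M_r\xrightarrow{\,a_r\,}\hpi_dM_r\longrightarrow\hpi_dM_{r-1}\longrightarrow\hpi_{d-|a_r|-1}M_r.
\end{equation}
Theorem \ref{thm:HM} identifies $\hpi_\star M\to\hpi_\star M_0$ with the ring map $\vartheta_*:\hpi_\star M\to\Gamma$.

\begin{prop}\label{prop:neg}
If $d=m+k\alpha$ has negative stem, then $\hpi_dM_r\to\Gamma_d$ is bijective for all $0\le r\le\infty$.
\end{prop}
\begin{proof}
By Lemma \ref{lem:range} it suffices to treat finite $r$. We induct on $r$, the case $r=0$ being trivial. For fixed $r\ge1$ we induct on $m$. Both groups vanish when $m<0$.

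The two outer terms of (\ref{eqn:les}) lie in degrees with first coordinate less than $m$ and with stem at most $-1-2r\le-3$. By the induction on $m$, they are isomorphic to the components of $\Gamma$ in those degrees, and these vanish by Proposition \ref{prop:Gamma}. So $\hpi_dM_r\to\hpi_dM_{r-1}$ is bijective, and the induction on $r$ finishes the proof.
\end{proof}

\begin{cor}\label{cor:section}
The map $\vartheta_*:\hpi_\star M\to\Gamma$ has a unique degree-preserving additive section $\sigma$, and $\sigma$ is a ring homomorphism.
\end{cor}
\begin{proof}
Let $D$ consist of the degree $0$ and all degrees of negative stem. Since $D$ is closed under addition,
\[
	\Lambda=\bigoplus_{d\in D}\hpi_dM
\]
is a subring of $\hpi_\star M$. The map $\vartheta_*$ is bijective in negative stems by Proposition \ref{prop:neg}, and in degree $0$ by Lemma \ref{lem:range} with $r=0$. As $\Gamma$ vanishes outside $D$, it restricts to a ring isomorphism $\Lambda\to\Gamma$. Let $\sigma$ be the inverse. Any degree-preserving additive section lands in $\Lambda$, so it equals $\sigma$.
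\end{proof}

\section{$\pi_\star\BPGL\langle n\rangle\comp$ via the five lemma}
\label{sec:main}
The image of $L$ in $\hpi_\star M=\pi_\star\MGL\comp$ lies in even stems and is therefore central. Together with $\sigma$, it defines a ring homomorphism
\[
	\phi:\Gamma\otimes L=\Gamma[a_1,a_2,\ldots]\longrightarrow\pi_\star\MGL\comp.
\]

\begin{thm}\label{thm:MGL}
The map $\phi$ is an isomorphism of bigraded rings.
\end{thm}
\begin{proof}
Let $P_r=\Gamma[a_1,\ldots,a_r]$, and let $\phi_r:P_r\to\hpi_\star M_r$ be the restriction of $\phi$ followed by $\hpi_\star M\to\hpi_\star M_r$. Then $\phi_0=\vartheta_*\sigma$ is the identity. Suppose that $\phi_{r-1}$ is bijective. It factors through $\hpi_\star M_r\to\hpi_\star M_{r-1}$, so that map is surjective. Thus (\ref{eqn:les}) gives the lower row of a commutative diagram with exact rows
\[
\xymatrix{
0\ar[r] & P_r\ar[r]^{a_r}\ar[d]_{\phi_r} & P_r\ar[r]\ar[d]_{\phi_r} & P_{r-1}\ar[r]\ar[d]_{\phi_{r-1}}^{\cong} & 0\\
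0\ar[r] & \hpi_\star M_r\ar[r]^{a_r} & \hpi_\star M_r\ar[r] & \hpi_\star M_{r-1}\ar[r] & 0.
}
\]
By the five lemma, $\phi_r$ is bijective in degree $m+k\alpha$ if it is bijective in degree $(m-r)+(k-r)\alpha$. Its source and target vanish for $m<0$, so induction on $m$ shows that $\phi_r$ is bijective. Finally, Lemma \ref{lem:range} identifies $\phi$ with $\phi_r$ in the degrees $m+k\alpha$ with $m\le r$.
\end{proof}

Ormsby's theorem follows by killing polynomial generators.

\begin{thm}[{\cite[Theorem 5.8]{Orm}}]\label{thm:main}
Let $F$ be a finite extension of $\QQ_p$, $p>2$, and let $0\le n\le\infty$. The map $\pi_\star\MGL\comp\to\pi_\star\BPGL\langle n\rangle\comp$ is surjective, and it identifies its target with the quotient ring
\[
	\pi_\star\BPGL\langle n\rangle\comp=\Gamma[v_1,\ldots,v_n],\qquad |v_i|=(2^i-1)(1+\alpha),
\]
where all the $v_i$ occur if $n=\infty$. The ring $\Gamma=\pi_\star\BPGL\langle0\rangle\comp$ has the generators and products given in Proposition \ref{prop:Gamma}. In particular,
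\[
	\Gamma_d=
	\begin{cases}
		\ZZ_2 &\text{if }d=0,\\
		\ZZ_2\oplus\ZZ/w_1 &\text{if }d=-\alpha,\\
		\ZZ/w_i &\text{if }d=(i-1)(1-\alpha)-\alpha,\ i\ge2,\\
		\ZZ/w_i &\text{if }d=(i-1)(1-\alpha)-2\alpha,\ i\ge1,\\
		0 &\text{otherwise}.
	\end{cases}
\]
\end{thm}
\begin{proof}
Since $\Gamma$ is 2-local, Theorem \ref{thm:MGL} identifies $\hpi_\star M$ with $P=\Gamma\otimes L_{(2)}=\Gamma[x_1,x_2,\ldots]$. List the $x_i$ other than $v_1,\ldots,v_n$ as $y_1,y_2,\ldots$ in order of increasing degree. Multiplication by $y_s$ is injective on $P/(y_1,\ldots,y_{s-1})$, so induction on $s$ gives
\[
	\hpi_\star\bigl(M/(y_1,\ldots,y_s)\bigr)=P/(y_1,\ldots,y_s)
\]
as quotients of $P$. By Lemma \ref{lem:range}, in each fixed degree these groups map isomorphically to $\hpi_\star\BPGL\langle n\rangle$ for large $s$. Hence $\hpi_\star\BPGL\langle n\rangle=P/(y_1,y_2,\ldots)=\Gamma[v_1,\ldots,v_n]$. The table is read off from Proposition \ref{prop:Gamma}.
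\end{proof}

\begin{rmk}
No multiplication on the spectrum $\BPGL\langle n\rangle$ was needed. By surjectivity, any multiplication compatible with the map from $\MGL$ induces the ring structure above. The relation $\varpi^2=\frac{w_1}{2}\varpi u$ is not displayed in \cite{Orm}. It shows that $\varpi^2\ne0$ even for $q\equiv1\pmod4$, when its reduction mod 2 vanishes.
\end{rmk}

\begin{rmk}\label{rmk:summand}
Hu-Kriz \cite{HK} and Vezzosi \cite{Vez} construct $\BPGL$ as the image of a multiplicative idempotent $e$ of $M$ that induces Quillen's idempotent on $L_{(2)}$. Our argument applies directly to this model too. We have $\vartheta e=\vartheta$, since by the Thom isomorphism a map $M\to H\ZZ_{(2)}$ is determined by its restriction to the unit. The uniqueness in Corollary \ref{cor:section} then gives $e_*\sigma=\sigma$. So the image of $e_*$ on $\hpi_\star M=\Gamma\otimes L_{(2)}$ is the ring $\Gamma\otimes\BP_*$.
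\end{rmk}

\begin{rmk}
The proof extends to the generality of \cite[Corollaries 2.5 and 2.6]{OO}, which includes dyadic fields. Complete at a prime $\ell$, and let $K$ be a field of characteristic different from $\ell$ with $\operatorname{cd}_\ell K\le2$. The $\ell$-primary forms of Theorems \ref{thm:conn}--\ref{thm:BL} hold over $K$ \cite{Hoy,Voel}. The ring $\Gamma$ is concentrated in stems $0$, $-1$ and $-2$ \cite[Lemma 2.3]{OO}, so Proposition \ref{prop:neg} is unchanged.

The part of $\Gamma$ in stem 0 is $\bigoplus_{i\ge0}H^0(K,\ZZ_\ell(i))$. If the cyclotomic character has infinite order, this is $\ZZ_\ell$ and Corollary \ref{cor:section} is unchanged as well. Otherwise it is a polynomial ring $\ZZ_\ell[\theta]$. When $d$ has stem 0, the last term of (\ref{eqn:les}) has stem at most $-3$ and vanishes by Proposition \ref{prop:neg}. So $\theta$ lifts to each $\hpi_\star M_r$, and by Lemma \ref{lem:range} to $\hpi_\star M$. Adjoining a lift to $\Lambda$ gives a subring that maps isomorphically onto $\Gamma$. In either case $\vartheta_*$ has a graded ring section, which is all that the proofs of the polynomial descriptions in Theorems \ref{thm:MGL} and \ref{thm:main} require.
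\end{rmk}

\end{document}
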